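\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{On the number of strongly regular graphs\\ with the 4-vertex condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $2^{\Omega(v\log^2 v)}$ nonisomorphic strongly regular graphs
on at most $v$ vertices that satisfy the 4-vertex condition.
Brouwer, Ihringer and Kantor had the lower bound $\lfloor v^{1/6}\rfloor!$,
and their method gives $2^{\Omega(\sqrt v\log v)}$.
Our graphs have the parameters of symplectic graphs, over any fixed finite
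field, and are assembled from arbitrary generalized Hadamard matrices.
We also find $2^{\Omega(\sqrt v)}$ strongly regular graphs that satisfy the
5-vertex condition.
\end{abstract}

\section{Introduction}
This note is concerned with the question of how many strongly regular graphs
remain when one asks for more regularity.

Let $T$ be a graph on $t$ vertices, two of which, $1$ and $2$, are called
its roots. For distinct vertices $u,u'$ of a graph $\Gamma$, count the
embeddings of $T$ as an induced subgraph of $\Gamma$ with $1\mapsto u$ and
$2\mapsto u'$. If for every $T$ this count is constant on the adjacent pairs
$(u,u')$ and constant on the nonadjacent pairs, then $\Gamma$ satisfies the
{\em $t$-vertex condition} of Hestenes \& Higman \cite{HH}.
For $t=3$ this is essentially strong regularity, and rank 3 graphs satisfy
the condition for every $t$.

Let $N_t(v)$ be the number of isomorphism classes of strongly regular graphs
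on at most $v$ vertices that satisfy the $t$-vertex condition.
Brouwer, Ihringer \& Kantor \cite{BIK} proved that
$N_4(v)\ge\lfloor v^{1/6}\rfloor!$ for $v\ge4$. Their construction in fact
gives $\log N_4(v)=\Omega(\sqrt v\log v)$, which is the best earlier bound
known to us. Our main result is

\begin{Theorem}\label{thm:main}
As $v\to\infty$ we have
$\log_2N_4(v)\ge\big(\frac1{128}-o(1)\big)\,v\,(\log_2v)^2$.
\end{Theorem}

Thus $N_4(v)$ eventually exceeds $v^{cv}$ for every constant $c$.
In particular, the graphs with the 4-vertex condition outnumber the
Latin square graphs and the block graphs of Steiner triple systems.

The construction works over all finite fields. Let $M(d,q)$ be the number of
isomorphism classes of strongly regular graphs that have the parameters of
the symplectic graph ${\rm Sp}_{2d}(q)$ and satisfy the 4-vertex condition.

\begin{Theorem}\label{thm:sp}
Let $q$ be a prime power, $d\ge3$, and $v=(q^{2d}-1)/(q-1)$.

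(i) For fixed $q$ and $d\to\infty$ we have
$\log_qM(d,q)\ge(c_q-o(1))\,v\,(\log_qv)^2$,
where $c_2=1/32$ and $c_q=(q-1)^2/(8q^6)$ for $q>2$.

(ii) For all $q$ and $d$ we have $\log_qM(d,q)\ge q^{2d-3}-(6d+2)q^{d-1}$.
\end{Theorem}

Part (ii) is meant for fixed $d$ and large $q$, where the exponent obtained
in \cite{BIK} has order $q^{d-1}$.
A simpler family shows that the bound $\lfloor v^{1/6}\rfloor!$ is exceeded
even under the 5-vertex condition.

\begin{Theorem}\label{thm:five}
There are at least $2^{2^m-O(m^3)}$ nonisomorphic strongly regular graphs on
$4^m$ vertices that satisfy the $5$-vertex condition. Hence
$\log_2N_5(v)\ge(\frac12-o(1))\sqrt v$.
\end{Theorem}

We have no matching upper bounds, and do not know whether $v\log^2v$ is the
true order of $\log N_4(v)$. In \S\ref{sec:upper} we show that it is the true
order of $\log M(d,2)$ if and only if there are only $2^{O(n\log^2n)}$
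Hadamard matrices of order $n=2^j$.

\section{The $t$-vertex condition}\label{sec:def}

{\footnotesize
For strongly regular graphs and their parameters $(v,k,\lambda,\mu)$ we refer
to \cite{BVM}. Put $m_i=(q^i-1)/(q-1)$. The {\em symplectic graph}
${\rm Sp}_{2d}(q)$, $d\ge2$, is the orthogonality graph on the 1-spaces of a
nondegenerate symplectic space of dimension $2d$ over $\Ff_q$. It has rank 3
and parameters $(m_{2d},\,m_{2d-1}-1,\,m_{2d-2}-2,\,m_{2d-2})$.
All dimensions are vector space dimensions.
\par\medskip}

For $t=4$ we use the following criterion.

\begin{Proposition}\label{prop:sims}
{\rm (Sims, see \cite{HH} or \cite[Prop.~2.1]{BIK})}
A strongly regular graph satisfies the $4$-vertex condition if and only if
there are numbers $\alpha,\beta$ such that the common neighbors of any two
adjacent vertices span $\alpha$ edges, and those of any two distinct
nonadjacent vertices span $\beta$ edges.
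\end{Proposition}

For larger $t$ it is convenient to work with signs. Put $S(u,w)=1$ if the
vertices $u,w$ of $\Gamma$ are equal or adjacent, and $S(u,w)=-1$ otherwise.
For a graph $T$ with roots $1,2$, and distinct vertices $u,u'$ of $\Gamma$, put
$$
\Phi_T(u,u')=\sum_\varphi\ \prod_{ij\in E(T)}S(\varphi(i),\varphi(j)),
$$
where $\varphi$ runs through all maps $V(T)\to V(\Gamma)$ with $\varphi(1)=u$
and $\varphi(2)=u'$. If $T$ has loops or pairs of parallel edges, these can be
deleted without changing $\Phi_T$.

\begin{Lemma}\label{lem:signs}
The graph $\Gamma$ satisfies the $t'$-vertex condition for all $t'\le t$ if
and only if, for each $T$ on at most $t$ vertices, $\Phi_T(u,u')$ depends only
on $S(u,u')$.
\end{Lemma}

\Proof
Let $\Phi'_T$ be the same sum, restricted to injective maps.
Sorting the maps by their fibers, we see that $\Phi_T-\Phi'_T$ is a sum of
terms $\Phi'_{T'}$, where $T'$ has fewer vertices than $T$. So the functions
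$\Phi_T$ and the functions $\Phi'_T$, with $|V(T)|\le t$, have the same linear
span. The number of induced embeddings of $T$ is the sum over injective
$\varphi$ of $\prod_{i<j}\frac12(1\pm S(\varphi(i),\varphi(j)))$, with plus
signs for the edges of $T$, and so lies in this span. Conversely, $\Phi'_T$ is
a signed sum of such numbers.
\qed

\section{Survey of earlier work}\label{sec:survey}

\subsection{Polar switching}
In \cite[\S7]{BIK} the edges between a maximal totally isotropic subspace $U$
of ${\rm Sp}_{2d}(q)$ and the remaining vertices are rearranged by a
permutation of the hyperplanes of $U$. This preserves the 4-vertex condition
and yields $M(d,q)\ge m_d!/|{\rm P\Gamma L}_d(q)|^2$. For $q=2$ the binary
logarithm of this bound is $(\frac12+o(1))\sqrt v\log_2v$.
We start from the same subspace $U$, but change the graph outside it.

\subsection{Prolific constructions}
Wallis \cite{Wallis} built strongly regular graphs from a collection of affine
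designs, by matching a parallel class of one design with a parallel class of
another. Fon-Der-Flaass \cite{FDF} showed that this gives very many graphs;
see also Cameron \& Stark \cite{CS} and Muzychuk \cite{Muz}.
Kabanov \cite{Kabanov} gave a version with the parameters of the complement
of ${\rm Sp}_{2d}(q)$, and Ihringer \cite{Ihr} switched polar graphs by
permuting parallel hyperplanes.

The complements of the graphs in Section \ref{sec:twisted} are of Kabanov's
type, so their strong regularity is not new. What we add is a sufficient
condition for the 4-vertex condition, and a way to meet it that leaves a large
part of the affine designs free.

\subsection{The 5-vertex condition}
Ivanov \cite{Ivanov89} found the first graph with the 5-vertex condition that
is not rank~3. Reichard proved this condition for the two families of graphs on
$\Ff_2^{2m}$ from \cite{BIvK} and \cite{Ivanov94} (see \cite{Reichard00}, and
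also Pech \& Pech \cite{PP}), and for the collinearity graphs of generalized
quadrangles (see \cite{Reichard15}). Further examples are in Pech \cite{Pech}.
We know of no earlier superpolynomial lower bound for $N_5(v)$.

\section{Generalized Hadamard matrices}\label{sec:GH}
Call a function from a finite set to $\Ff_q$ {\em balanced} when it takes all
values equally often. A square matrix $G$ over $\Ff_q$ is a {\em generalized
Hadamard matrix} when the difference of any two distinct columns is balanced.
Let $H_q(n)$ be the number of such matrices of order $n$. (We count matrices,
not equivalence classes.) Then $H_2(n)$ is the number of ordinary Hadamard
matrices of order $n$.

Fix a nontrivial additive character $\psi$ of $\Ff_q$. If $G$ is a generalized
Hadamard matrix, then the complex matrix obtained by applying $\psi$ to its
entries has orthogonal columns of equal length, and hence orthogonal rows.
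In particular, the rows of $G$ are distinct.

\begin{Lemma}\label{lem:GH}
For $j\ge0$ we have $\log_qH_q(q^j)\ge\frac12(q-1)q^{j-1}j(j-4)$.
\end{Lemma}

\Proof
Take generalized Hadamard matrices $G_s$ $(s\in\Ff_q)$ of order $n$, and
permutations $\sigma_r$ $(r\in\Ff_q)$ of $\{1,\dots,n\}$ with $\sigma_0=1$.
Form the matrix of order $qn$ with entry $rs+G_s(\sigma_r(i),i')$ in row
$(r,i)$ and column $(s,i')$. This is a generalized Hadamard matrix.
Indeed, after reordering the rows we may assume that all $\sigma_r$ are trivial.
The difference of two columns is then balanced as a function of $r$ if
their first coordinates differ, and as a function of $i$ if they agree.

The rows with $r=0$ determine the $G_s$, and the columns with $s=0$ then
determine the $\sigma_r$. Therefore
$$
H_q(qn)\ge(n!)^{q-1}H_q(n)^q .
$$
Put $l_j=q^{-j}\log_qH_q(q^j)$. For $n=q^j$ we have
$\log_qn!\ge n(j-1/\ln q)\ge n(j-\frac32)$, so that
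$l_{j+1}\ge l_j+\frac{q-1}{q}(j-\frac32)$. Since $l_0=1$, the claim follows by
summation.
\qed

{\footnotesize
The product used here is the familiar generalization of Sylvester's doubling,
and the use of a free permutation to obtain many designs is standard, see
\cite{Jungnickel,Kantor,LLT}. The second factor $j$ comes from making
independent choices at all levels of the recursion. We note that the case $q=2$
disproves the conjecture $H_2(n)=2^{O(n\log n)}$ stated in
\cite[Conjecture~1.4]{FJZ}.
\par}

\section{Graphs from bent functions}\label{sec:bent}
Let $m\ge2$, and let $g\colon\Ff_2^m\to\Ff_2$ be any function with $g(0)=0$.
Put $Q_g(x,y)=x\cdot y+g(y)$. Let $\Sigma_g$ be the graph on
$\Ff_2^m\times\Ff_2^m$ in which distinct vertices $u,w$ are adjacent when
$Q_g(u+w)=0$.

{\medskip\footnotesize
The $Q_g$ are Maiorana--McFarland bent functions \cite{McF}, and it is well
known that such graphs are strongly regular, cf.~\cite{BC}. For $g=0$ one gets
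the affine polar graph $VO^+_{2m}(2)$. If $g(y)=1$ for all $y\ne0$, one gets the
complement of the graph of Brouwer, Ivanov \& Klin \cite{BIvK}, and in that case
the next proposition is due to Reichard \cite{Reichard00}.
The removal of vertices of small degree in the proof is in the spirit of his
criterion. The third identity in (\ref{eq:star}) is the star-triangle relation
from the theory of spin models, cf.~\cite{Jaeger}.
\par}

\begin{Proposition}\label{prop:five}
The graph $\Sigma_g$ is strongly regular and satisfies the $5$-vertex condition.
\end{Proposition}

\Proof
Put $n=2^m$. We have $S(u,w)=(-1)^{Q_g(u+w)}$, and for arbitrary vertices
$u_i=(x_i,y_i)$,
\begin{equation}\label{eq:star}
\begin{gathered}
\sum_wS(u_1,w)=n,\qquad \sum_wS(u_1,w)S(u_2,w)=n^2\delta_{u_1,u_2},\\
\sum_wS(u_1,w)S(u_2,w)S(u_3,w)=n\,S(u_1,u_2)S(u_1,u_3)S(u_2,u_3).
\end{gathered}
\end{equation}
To see this, write $w=(x,y)$ and sum over $x$ first. In the first sum only
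$y=y_1$ survives. The second sum vanishes unless $y_1=y_2$, and then equals
$n\sum_y(-1)^{(x_1+x_2)\cdot(y_1+y)}$. In the third sum only $y=y_1+y_2+y_3$
survives, and the exponent becomes the sum of $x_1\cdot(y_2+y_3)+g(y_2+y_3)$ and
its two cyclic shifts. This is also the exponent on the right.

By the first identity $\Sigma_g$ is regular, and neither complete nor edgeless.
We verify the condition of Lemma \ref{lem:signs} for $t=5$, by induction on the
number of vertices of $T$. It is trivial when $T$ has only its two roots.
A vertex of degree at most 3 that is not a root can be removed by
(\ref{eq:star}), at the cost of a constant factor. For degree 2 its two
neighbors are identified (and $\Phi_T=0$ if these are the two roots), and for
degree 3 a triangle is added on its neighbors.

There remains the case where $T$ has five vertices, and $3,4,5$ all have
degree~4. Write $\varphi(i)=(x_i,y_i)$. Summation over $x_3,x_4,x_5$ leaves only
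the terms with $y_1+y_2=y_4+y_5=y_3+y_5=y_3+y_4$, that is, with $y_1=y_2$ and
$y_3=y_4=y_5$. So $\Phi_T(u,u')=0$ if $y_1\ne y_2$. If $y_1=y_2$, then
$x_1\ne x_2$, and $\Phi_T(u,u')$ is a multiple of
$\sum_y(-1)^{(x_1+x_2)\cdot(y_1+y)}=0$.
\qed

\noindent{\bf Proof of Theorem \ref{thm:five}.}\quad
Let $e_1,\dots,e_m$ be the unit vectors, and let $B$ consist of the $2m+1$
vertices $0$, $(e_i,0)$, $(0,e_i)$. Suppose that there is an isomorphism
$\Sigma_g\to\Sigma_{g'}$ that fixes $B$ pointwise. For $w=(x,y)$ we have
\begin{align*}
Q_g(w+(e_i,0))+Q_g(w)&=y\cdot e_i,\\
Q_g(w+(0,e_i))+Q_g(w)&=x\cdot e_i+g(y+e_i)+g(y).
\end{align*}
So the isomorphism has the form $(x,y)\mapsto(x+f(y),y)$, and $\gamma=g+g'$
satisfies
$$
\gamma(y+z)=f(y)\cdot y+f(y)\cdot z+f(z)\cdot y+f(z)\cdot z
$$
for all $y,z$. Each term on the right is affine in $y$ or affine in $z$. Taking
two differences in $y$ and two in $z$, we find that all fourth differences of
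$\gamma$ vanish. Hence $\gamma$ is a polynomial of degree at most 3, and there
are $2^{O(m^3)}$ of those.

Now fix a graph $\Sigma$, and for each $g$ with $\Sigma_g\cong\Sigma$ choose an
isomorphism $\Sigma_g\to\Sigma$. There are at most $4^{m(2m+1)}$ possible
restrictions to $B$, and by the above each occurs for at most $2^{O(m^3)}$
functions $g$. As there are $2^{2^m-1}$ functions $g$ in all, the first claim
follows. For the second, take $m$ maximal with $4^m\le v$.
\qed

{\footnotesize
This family gives no such bound for $t=6$. For $T=K_6$, summation over the $x_i$
forces $y_1+\dots+y_6=0$. The fifteen vectors $y_i+y_j$ are then the nonempty
subset sums of $z_i=y_1+y_{i+1}$ $(1\le i\le4)$. So
$\Phi_T(u,u')=n^4\sum_{z_2,z_3,z_4}(-1)^{\Delta}$, where $\Delta$ is the fourth
difference of $g$ at 0 in the directions $z_1,\dots,z_4$. Every value of $z_1$
occurs for some edge $uu'$, and $\Delta=0$ when $z_1=0$. Hence the 6-vertex
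condition forces $\Delta=0$ throughout, and $g$ has degree at most 3.
\par}

\section{Twisted symplectic graphs}\label{sec:twisted}
Let $P$ be a vector space of dimension $d\ge3$ over $\Ff_q$, with dual $P^*$.
The space $P\times P^*$ carries the symplectic form
$((a,x),(b,y))\mapsto x(b)-y(a)$. We keep this formula, but replace the copy of
$P^*$ above each $c\in P$ by a set of functions that need not be linear.

\subsection{Construction}\label{sec:constr}
For each $c\in P$, let $X_c$ be a set of $q^d$ functions $P\to\Ff_q$.
For $a,b,c,e\in P$, say that {\em $e$ depends on $a,b$ at $c$} when there are
$r,s\in\Ff_q$ such that the function
$$
x\mapsto x(e)-rx(a)-sx(b)
$$
is not balanced on $X_c$. If $X_c=P^*$, this just says that $e\in\spn{a,b}$.
Call the system $\cX=(X_c)_{c\in P}$ {\em admissible} when the following hold.
\begin{itemize}
\item[(A1)] $X_0=P^*$, and $X_{rc}=rX_c$ for $r\ne0$.
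\item[(A2)] Each $x\in X_c$ is linear on every subspace of dimension at most 2
that contains $c$.
\item[(A3)] If $a\ne b$, then $x\mapsto x(a)-x(b)$ is balanced on each $X_c$.
\item[(A4)] If $e$ depends on $a,b$ at $c$, and $c$ depends on $a,b$ at $e$, then
$\spn{a,b}$ contains at least one of $c,e$.
\end{itemize}
By (A2) all these functions are {\em homogeneous}: $x(ra)=rx(a)$ for all
$r\in\Ff_q$ and $a\in P$. Condition (A3) says that $(x(a))_{x\in X_c,\,a\in P}$
is a generalized Hadamard matrix.

Put $V=\{(c,x)\mid c\in P,\ x\in X_c\}$, with scalar multiplication
$r(c,x)=(rc,rx)$, and define
$$
\omega\big((a,x),(b,y)\big)=x(b)-y(a).
$$
Then $\omega(u,u)=0$, $\omega(u,w)=-\omega(w,u)$ and $\omega(ru,w)=r\omega(u,w)$.
Let $\Gamma_\cX$ be the graph whose vertices are the $m_{2d}$ classes $[u]$ of
nonzero elements of $V$ under multiplication by nonzero scalars, where distinct
vertices $[u],[w]$ are adjacent when $\omega(u,w)=0$. If $X_c=P^*$ for all $c$,
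this is ${\rm Sp}_{2d}(q)$.

\begin{Theorem}\label{thm:adm}
If $\cX$ is admissible, then $\Gamma_\cX$ is strongly regular and satisfies the
$4$-vertex condition, with the same $v,k,\lambda,\mu,\alpha,\beta$ as
${\rm Sp}_{2d}(q)$.
\end{Theorem}

\Proof
For any $u=(a,x)$ and $u'=(b,y)$ in $V$ we have
\begin{equation}\label{eq:orth}
\sum_{w\in V}\psi\big(\omega(w,u)-\omega(w,u')\big)=q^{2d}\delta_{u,u'}.
\end{equation}
Indeed, the left side is
$\sum_c\psi(y(c)-x(c))\sum_{z\in X_c}\psi(z(a)-z(b))$. By (A3) it vanishes if
$a\ne b$. If $a=b$, then $x,y$ are rows of the same generalized Hadamard matrix,
and we use the orthogonality of rows.

From now on let $[u],[u']$ be distinct vertices, so that $ru=su'$ only for
$r=s=0$. Put $u^\perp=\{w\in V\mid\omega(w,u)=0\}$ and $D=u^\perp\cap u'^\perp$.
The characteristic function of $u^\perp$ is $q^{-1}\sum_r\psi(\omega(w,ru))$, so
(\ref{eq:orth}) gives $|u^\perp|=q^{2d-1}$ and $|D|=q^{2d-2}$. The vertices
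represented in $D$ are the common neighbors of $[u]$ and $[u']$, together with
$[u],[u']$ themselves if these are adjacent. Hence $\Gamma_\cX$ is strongly
regular with the stated parameters.

Put $K=\sum_{w,w'\in D}\psi(\omega(w,w'))$. Since $D$ is closed under scalar
multiplication, the number of pairs $(w,w')\in D\times D$ with $\omega(w,w')=0$
is $q^{-1}(|D|^2+(q-1)K)$. This number also equals
$2|D|-1+(q-1)^2(m_{2d-2}+2\varepsilon)$, where $\varepsilon$ is the number of
edges on the vertices represented in $D$. If $[u],[u']$ are adjacent, then
$2\lambda+1$ of these edges contain $[u]$ or $[u']$. So by Proposition
\ref{prop:sims} it suffices to show that $K$ depends only on $q$, $d$, and
whether $\omega(u,u')=0$.

Inserting the characteristic functions, we see that $q^4K$ is the sum, over all
$r,s,r',s'\in\Ff_q$ and all $w=(c,z)$, $w'=(e,z')$ in $V$, of
$$
\psi\big(\omega(w,w')-r\omega(w,u)-s\omega(w,u')+r'\omega(w',u)+s'\omega(w',u')\big).
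$$
The argument of $\psi$ is $R_1-R_2+R_3$, where
\begin{align*}
R_1&=z(e)-rz(a)-sz(b),\\
R_2&=z'(c)-r'z'(a)-s'z'(b),\\
R_3&=rx(c)+sy(c)-r'x(e)-s'y(e).
\end{align*}
Fix $r,s,r',s',c,e$, and sum over $z\in X_c$ and $z'\in X_e$. Suppose that the
result is nonzero. Then neither $R_1$ nor $R_2$ is balanced, so by (A4) one of
$c,e$, say $c$, lies in $\spn{a,b}$. Now $R_1=z(e)-z(ra+sb)$ by (A2), so that
$e=ra+sb$ by (A3). In particular $e\in\spn{a,b}$, and the same argument applies
to $R_2$. Thus
$$
e=ra+sb,\qquad c=r'a+s'b.
$$
Conversely, for these $c,e$ both $R_1$ and $R_2$ vanish identically, by (A2).
Moreover $x$ and $y$ are linear on $\spn{a,b}$, so that
$$
R_3=x(rc-r'e)+y(sc-s'e)=(rs'-r's)\,\omega(u,u').
$$
Therefore $K=q^{2d-4}\sum_{r,s,r',s'}\psi\big((rs'-r's)\omega(u,u')\big)$. This
equals $q^{2d}$ if $\omega(u,u')=0$, and $q^{2d-2}$ otherwise.
\qed

\subsection{Admissible systems from generalized Hadamard matrices}\label{sec:systems}
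Condition (A4) holds automatically when $X_c$ or $X_e$ is $P^*$. The difficulty
is to change many $X_c$ at the same time, and independently. We shall keep
enough linearity to force $c$ and $e$ in (A4) to agree in some coordinates, and
use one further coordinate to break the symmetry between $c$ and $e$.

Write $P=Y\oplus Z\oplus\spn p$, where $\dim Y=h\ge2$ and $\dim Z=j=d-h-1$.
Accordingly, write $a=a_Y+a_Z+a_0p$ for $a\in P$. We change $X_c$ for the nonzero
multiples $c$ of the vectors in a set $C$, and treat two cases together.
\begin{itemize}
\item[(I)] $q$ is arbitrary, and $C=y_0+Z$ for a fixed nonzero $y_0\in Y$.
\item[(II)] $q=2$, and $C=\{c\in P\mid c_Y\ne0\}$.
\end{itemize}
Case (II) only serves to improve the constant for $q=2$. In both cases no two
elements of $C$ are proportional. For $c\in C$ put
$$
W_c=\{a\in P\mid a_Y\in\spn{c_Y}\}=\spn{c,p}\oplus Z.
$$

\begin{Lemma}\label{lem:tau}
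There are homogeneous functions $\tau_c\colon W_c\to\Ff_q$ $(c\in C)$, with
$\tau_c$ constant on the cosets of $\spn{c,p}$, such that
$$
e_0+\tau_c(e)\ne c_0+\tau_e(c)
$$
for all distinct $c,e\in C$ with $c_Y=e_Y$.
\end{Lemma}

\Proof
It suffices to define $\tau_c$ as a homogeneous function on $Z$. For $c_Y=e_Y$ we
then have $\tau_c(e)=\tau_c(e_Z-c_Z)$.

(I) Choose a generator $z$ for each 1-space of $Z$, and a function
$\rho_z\colon C\to\Ff_q$ such that $\rho_z(c)+\rho_z(c+sz)\ne0$ for all $c\in C$
and $s\ne0$. For odd $q$ take $\rho_z=1$. For even $q$ take the restriction of a
linear form that does not vanish at $z$. Put $\tau_c(sz)=s\rho_z(c)$. If $e=c+sz$
with $s\ne0$, then $c_0=e_0=0$ and
$\tau_c(e)-\tau_e(c)=s(\rho_z(c)+\rho_z(e))\ne0$.

(II) Choose a total order on the set $Z$. Put $\tau_c(0)=0$, and for $z\ne0$ put
$\tau_c(z)=c_0+1$ if $c_Z<c_Z+z$, and $\tau_c(z)=c_0$ otherwise. If $c_Z\ne e_Z$,
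then the two sides are $c_0+e_0$ and $c_0+e_0+1$, in some order. If $c_Z=e_Z$,
they are $e_0$ and $c_0$, which differ since $c\ne e$.
\qed

Fix such functions $\tau_c$, and put $\pi_c(a)=a+\tau_c(a)p$ for $a\in W_c$. The
map $\pi_c$ acts as a translation on each coset of $\spn p$, so it is a
permutation of $W_c$. It fixes $\spn{c,p}$ pointwise. Since a homogeneous
function on a 1-space is linear,
\begin{equation}\label{eq:pi}
\mbox{$\pi_c$ is linear on each subspace $E$ with
$\spn{c,p}\subseteq E\subseteq W_c$ and $\dim E\le3$.}
\end{equation}

A {\em filling} at $c\in C$ is a function
$G_c\colon Z^*\times(P\setminus W_c)\to\Ff_q$ with the following two properties.
\begin{itemize}
\item[(G1)] $G_c(\zeta,ra+sc)=rG_c(\zeta,a)+s\zeta(c_Z)$ for all $r,s\in\Ff_q$
with $r\ne0$.
\item[(G2)] For each $a\notin W_c$, the restriction of $G_c$ to $Z^*\times(a+Z)$
is a generalized Hadamard matrix, with rows indexed by $Z^*$.
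\end{itemize}

\begin{Lemma}\label{lem:fill}
For each $c\in C$ there are precisely $H_q(q^j)^{qm_{h-1}}$ fillings at $c$.
\end{Lemma}

\Proof
For $a\notin W_c$ the vectors $a_Y,c_Y$ are independent. Hence the group of the
$q(q-1)$ maps $a\mapsto ra+sc$ acts semiregularly on the $q(q^h-q)$ cosets of $Z$
outside $W_c$, and has $qm_{h-1}$ orbits. Choose an arbitrary generalized
Hadamard matrix on one coset from each orbit. There is a unique extension that
satisfies (G1). It satisfies (G2), since on the other cosets the chosen matrix is
only changed by permuting columns, multiplying by a nonzero scalar, and adding a
constant to each row.
\qed

Choose a filling $G_c$ at each $c\in C$. Write $\ell\in P^*$ as
$\ell(a)=\eta(a_Y)+\zeta(a_Z)+\theta a_0$, with $\eta\in Y^*$, $\zeta\in Z^*$ and
$\theta\in\Ff_q$. For $c\in C$ define
\begin{equation}\label{eq:x}
x_{c,\ell}(a)=
\begin{cases}
\ell(\pi_c(a))=\eta(a_Y)+\zeta(a_Z)+\theta\,(a_0+\tau_c(a))&\mbox{if $a\in W_c$,}\\
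\eta(a_Y)+G_c(\zeta,a)+\theta a_0&\mbox{if $a\notin W_c$.}
\end{cases}
\end{equation}
Put $x_{rc,r\ell}=rx_{c,\ell}$ for $c\in C$ and $r\ne0$, and put $x_{c,\ell}=\ell$
for all remaining $c\in P$. Let $X_c=\{x_{c,\ell}\mid\ell\in P^*\}$.

\begin{Proposition}\label{prop:adm}
For every choice of the fillings, the system $(X_c)$ is admissible.
\end{Proposition}

\Proof
Condition (A1) holds by definition, and it suffices to check (A2) and (A3) for
$c\in C$.

Consider a subspace $\spn{a,c}$. If $a\in W_c$, then $x_{c,\ell}$ is linear on it
by (\ref{eq:pi}). If $a\notin W_c$, then
$x_{c,\ell}(ra+sc)=rx_{c,\ell}(a)+s\ell(c)$, by (G1) when $r\ne0$, and because
$\pi_c(sc)=sc$ when $r=0$. This proves (A2).

Let $a\ne b$, and consider $x_{c,\ell}(a)-x_{c,\ell}(b)$ as a function of $\ell$.
If $a_Y\ne b_Y$, we see that it is balanced by varying $\eta$. Otherwise $a,b$ are
both inside or both outside $W_c$. If they are inside, use
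$\pi_c(a)\ne\pi_c(b)$. If they are outside, vary $\theta$ when $a_0\ne b_0$, and
vary $\zeta$ and use (G2) when $a_0=b_0$. So $(x_{c,\ell}(a))_{\ell,a}$ is a
generalized Hadamard matrix. This proves (A3), and also that $|X_c|=q^d$.

It remains to prove (A4). It holds if $X_c$ or $X_e$ is $P^*$, and its hypothesis
and conclusion are unchanged when $c$ or $e$ is multiplied by a nonzero scalar.
So let $c,e\in C$, and suppose that
\begin{equation}\label{eq:unb}
\begin{aligned}
&x(e)-rx(a)-sx(b)&&\mbox{is not balanced on $X_c$, and}\\
&x(c)-r'x(a)-s'x(b)&&\mbox{is not balanced on $X_e$.}
\end{aligned}
\end{equation}
If $r=0$, then $e=sb$ by (A3) and we are done, and similarly if one of $s,r',s'$
is zero. If $c=e$, then the first function is $x(c-ra)-x(sb)$ by (A2), so that
$c=ra+sb$ by (A3). We may therefore assume that $rsr's'\ne0$ and $c\ne e$.

Varying $\eta$ in (\ref{eq:unb}), we find
\begin{equation}\label{eq:Y}
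e_Y=ra_Y+sb_Y,\qquad c_Y=r'a_Y+s'b_Y.
\end{equation}
Now $c_Y=e_Y$: in case (I) by the choice of $C$, and in case (II) because all four
coefficients equal 1. Put $W=W_c=W_e$. By (\ref{eq:Y}), either both or neither of
$a,b$ lie in $W$.

\paragraph*{Case $a,b\notin W$.}
The space $\spn{a_Y,b_Y}$ contains the independent vectors $a_Y$ and $c_Y$. So
$a_Y,b_Y$ are independent, and (\ref{eq:Y}) gives $r=r'$ and $s=s'$. Varying
$\theta$ in (\ref{eq:unb}), we find
$$
e_0+\tau_c(e)=ra_0+sb_0=c_0+\tau_e(c),
$$
contrary to Lemma \ref{lem:tau}.

\paragraph*{Case $a,b\in W$.}
Here both functions in (\ref{eq:unb}) are linear in $\ell$, and hence zero. That
is, $\pi_c(e)=r\pi_c(a)+s\pi_c(b)$ and $\pi_e(c)=r'\pi_e(a)+s'\pi_e(b)$. The second
equation shows that $c$ lies in $E=\spn{a,b,p}$. By (\ref{eq:pi}) the first then
reads $\pi_c(e)=\pi_c(ra+sb)$. So $e=ra+sb\in\spn{a,b}$, as required.
\qed

\subsection{Isomorphisms}\label{sec:iso}
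There are so many fillings that we can afford to divide by the number of all
permutations of the vertices.

\begin{Proposition}\label{prop:count}
Let $v=m_{2d}$, and let $h,j,C$ be as in case {\rm (I)} or {\rm (II)}. Then
$$
M(d,q)\ \ge\ \frac{H_q(q^j)^{\,qm_{h-1}|C|}}{(q!)^{q^{2d}}\;v!}.
$$
\end{Proposition}

\Proof
By Lemma \ref{lem:fill}, the numerator is the number of ways to choose the
fillings. By Proposition \ref{prop:adm} and Theorem \ref{thm:adm}, each choice
gives a graph of the kind counted by $M(d,q)$. Give the vertex $[(c,x_{c,\ell})]$
the label $[c,\ell]$, the 1-space of $P\times P^*$ spanned by $(c,\ell)$. Then all
these graphs have the same vertex set.

Let $c\in C$ and $a\notin W_c$. By (A3), the function $x\mapsto x(c)$ takes all
values on $X_a$. Hence $[c,\ell]$ and $[c,\ell']$ have the same neighbors among the
vertices $[a,\ell'']$ if and only if $x_{c,\ell}(a)=x_{c,\ell'}(a)$. So the labeled
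graph determines the function $\ell\mapsto x_{c,\ell}(a)$ up to a permutation of
$\Ff_q$. These functions, fewer than $q^{2d}$ in number, determine the fillings.
Thus a labeled graph arises from at most $(q!)^{q^{2d}}$ choices, and an
isomorphism class contains at most $v!$ labeled graphs.
\qed

\noindent{\bf Proof of Theorem \ref{thm:sp}(i).}\quad
For fixed $q$ we have $q^{2d}\sim(q-1)v$ and $d\sim\frac12\log_qv$, and the
logarithm of the denominator in Proposition \ref{prop:count} is $O(v\log v)$.
We estimate the numerator by Lemma \ref{lem:GH}.

In case (I) take $h=2$, so that $j=d-3$ and $qm_{h-1}|C|=q^{j+1}$. The logarithm
to base $q$ of the numerator is at least
$$
\tfrac12(q-1)q^{2d-6}(d-3)(d-7)\ \sim\ \frac{(q-1)^2}{8q^6}\,v\,(\log_qv)^2.
$$
In case (II) take $h=\lceil\log_2d\rceil$, so that $j\sim d$. Here
$qm_{h-1}=2^h-2$ and $|C|=2^{j+1}(2^h-1)$. The binary logarithm of the numerator
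is at least
$$
2^{2j-1}(2^h-1)(2^h-2)\,j(j-4)\ \sim\ 2^{2d-3}d^2\ \sim\ \tfrac1{32}\,v\,(\log_2v)^2.
$$
This gives the stated values of $c_q$.
\qed

\noindent{\bf Proof of Theorem \ref{thm:main}.}\quad
Given $v$, take $d$ maximal with $4^d-1\le v$. Then $4^d-1>(v-3)/4$ and
$N_4(v)\ge M(d,2)$. Now apply Theorem \ref{thm:sp}(i).
\qed

\subsection{Large fields}\label{sec:large}
For small $d$ there is little room for the space $Z$, and we use a different
admissible system.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:sp}(ii).}\quad
For each nonzero $c\in P$ choose a homogeneous function $f_c\colon P\to\Ff_q$ that
is constant on the cosets of $\spn c$, in such a way that $f_{rc}=rf_c$. Put
$f_0=0$, and $X_c=\{\ell+f_c\mid\ell\in P^*\}$. Conditions (A1) and (A2) are clear.
Conditions (A3) and (A4) hold as they do for $P^*$, since adding a constant to a
function does not affect whether it is balanced. So Theorem \ref{thm:adm} applies.
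With labels as before, distinct vertices $[a,\ell]$ and $[b,\ell']$ are adjacent
when
$$
\ell(b)-\ell'(a)+f_a(b)-f_b(a)=0.
$$

Let $L$ be the number of 2-spaces in $P$, so that $L\ge q^{2d-4}$. There are
$q^{m_dm_{d-1}}=q^{(q+1)L}$ choices for the $f_c$. The labeled graph determines
$f_a(b)-f_b(a)$ for all independent $a,b$. Given these differences, for each
2-space $E$ the restrictions $f_c|_E$ $(0\ne c\in E)$ are determined by any one
of them, for which there are $q$ possibilities. So we have a family of at least
$q^{qL}$ distinct labeled graphs.

Let $U$ be the set of the $m_d$ vertices $[0,\ell]$, and let $\sigma$ be an
isomorphism between two members of the family that fixes $U$ pointwise. For
$c\ne0$, the vertex $[c,\ell]$ is adjacent to $[0,\ell']$ if and only if
$\ell'(c)=0$. So $\sigma$ preserves each of the $m_d$ sets
$A_c=\{[c,\ell]\mid\ell\in P^*\}$. Fix $c$ and identify $A_c$ with $P^*$. For
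$a\notin\spn c$, two distinct elements $\ell,\ell'$ of $A_c$ have the same neighbors
in $A_a$ if and only if $\ell(a)=\ell'(a)$. Hence the kernels of $\ell-\ell'$ and
$\sigma(\ell)-\sigma(\ell')$ agree outside $\spn c$, and since $d\ge3$ they are
equal. Thus $\sigma$ preserves all directions in the affine space $A_c$, and acts
on it as a dilatation $\ell\mapsto r\ell+\ell_0$. It follows that at most
$q^{(d+1)m_d}$ permutations of the vertex set can occur as $\sigma$.

Now fix a member $\Gamma$ of the family, and consider all isomorphisms from
members of the family onto $\Gamma$. There are at most $q^{2dm_d}$ possible
restrictions to $U$, and two isomorphisms with the same restriction differ by a
map $\sigma$ as above. As a member is determined by an isomorphism onto $\Gamma$,
at most $q^{(3d+1)m_d}$ members are isomorphic to $\Gamma$. Therefore
$\log_qM(d,q)\ge qL-(3d+1)m_d$, and the claim follows from $m_d<2q^{d-1}$.
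\qed

\subsection{Upper bounds}\label{sec:upper}
For $q=2$ the construction shows that, on the scale of the functions $v\log^sv$,
imposing the 4-vertex condition does not reduce the logarithm of the number of
graphs.

\begin{Proposition}\label{prop:equiv}
Let $s\ge2$ be a real number. Write $v=4^d-1$ and $n=2^j$. The following are
equivalent.

(i) $\log M(d,2)=O(v\log^sv)$ as $d\to\infty$.

(ii) The number of all strongly regular graphs with the parameters of
${\rm Sp}_{2d}(2)$ is $2^{O(v\log^sv)}$ as $d\to\infty$.

(iii) $\log H_2(n)=O(n\log^sn)$ as $j\to\infty$.
\end{Proposition}

\Proof
Clearly (ii) implies (i). Proposition \ref{prop:count}, in case (I) with $h=2$,
gives $2n\log H_2(n)\le\log M(j+3,2)+O(n^2\log n)$, so (i) implies (iii).
Finally, let $A$ be the adjacency matrix of a graph as in (ii). The rows of $A+I$
have weight $(v-1)/2$ and mutual inner products $(v-3)/4$. So $2(A+I)-J$, bordered
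by a row and a column of ones, is a Hadamard matrix of order $v+1$ that
determines $A$. Hence (iii) implies (ii).
\qed

By Lemma \ref{lem:GH} and Theorem \ref{thm:sp}(i), all three statements fail for
$s<2$. We do not know whether they hold for $s=2$, or indeed for any $s$. The best
upper bound for the number of Hadamard matrices known to us is
$H_2(n)\le2^{(1-c)n^2/2}$ for some $c>0$ and all large $n$, due to Ferber, Jain \&
Zhao \cite{FJZ}. It also remains open whether $N_5(v)$ grows at least
exponentially in $v$.

\end{document}
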